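\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}

\title{Sharp conditions for cubical and cosimplicial descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sC}{\mathscr{C}}
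\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\THH}{\mathit{THH}}
\newcommand{\TC}{\mathit{TC}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\begin{abstract}
We determine the maps $R \to B$ of connective ring spectra, with $R$ and
$\pi_0 B$ commutative, along which topological Hochschild and cyclic
homology satisfy descent at all connective $R$-algebras.  For algebraic
$K$-theory we show that descent depends only on $\pi_0 R \to \pi_0 B$,
and that along a $\pi_0$-surjection it holds precisely when the kernel
is nilpotent.  We also give a valuative criterion for descent in
nonconnective $K$-theory.  It is necessary and sufficient for finitely
presented finite maps, for \'etale maps, and for all maps of finitely
generated algebras over a field of characteristic zero.
\end{abstract}

\maketitle

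\section{Introduction}

Dundas and Rognes \cite{DR18} established descent for $K$, $\THH$ and
$\TC$ along $1$-connected maps of connective ring spectra.  Our aim is to
replace $1$-connectivity by conditions that are necessary as well as
sufficient.

Throughout, $R$ is a connective commutative $\bS$-algebra and $B$ is a
connective $R$-algebra with unit $\eta \colon R \to B$.  We put
$k = \pi_0 R$ and $B_0 = \pi_0 B$, and \emph{assume that the ring $B_0$
is commutative}.  This is automatic in the setting of \cite{DR18}, where
$B_0 = k$.  A functor $F$ to spectra satisfies \emph{descent along
$\eta$} if
$$
F(A) \longto \holim_{T \in P} F(A \wedge_R B^{\wedge T})
$$
is an equivalence for every connective $R$-algebra~$A$.  Here $P$ is the
poset of nonempty finite subsets of~$\bN$, and smash powers are formed
over~$R$.  If $B$ is commutative, or just $E_2$, this cubical condition
is equivalent to cosimplicial descent \cite[\S3]{DR18}.  Hence all our
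theorems hold in both forms.

Let $I$ be the complex $k \to B_0$, placed in homological degrees $0$
and~$-1$.  We call $k \to B_0$ \emph{pure of finite order} if there is an
$n$ such that $H_0(M \otimes^L_k I^{\otimes^L n}) \to M$ is zero for all
$k$-modules~$M$.  The case $n=1$ is ordinary purity.

\begin{theorem}[Descent for $\THH$ and $\TC$] \label{A}
The following are equivalent.

(a) $\THH$ satisfies descent along~$\eta$.

(b) $\TC$ satisfies descent along~$\eta$.

(c) The homomorphism $k \to B_0$ is pure of finite order.

\noindent
If $k$ is noetherian and $B_0$ is a finitely generated $k$-algebra, these
conditions hold if and only if $\Spec B_0 \to \Spec k$ is an $h$-cover.
\end{theorem}

We write $K$ for connective and $\bK$ for nonconnective algebraic
$K$-theory.

\begin{theorem}[Nilpotent descent] \label{B}
(a) Let $F = K$ or $\bK$.  Then $F$ satisfies descent along $R \to B$ if
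and only if it satisfies descent along $k \to B_0$.  In that case $\THH$
and $\TC$ also satisfy descent along $R \to B$.

(b) Suppose that $k \to B_0$ is surjective, and let $F$ be any one of
$K$, $\bK$, $\THH$ and $\TC$.  Then $F$ satisfies descent along $\eta$ if
and only if the kernel of $k \to B_0$ is nilpotent.
\end{theorem}

The theorems of \cite{DR18} cover the case of~(b) in which the kernel is
zero and $\pi_1(\eta)$ is onto.  To go beyond surjections we use $\bK$,
as one must already for Zariski covers.  Let $\ell$ be a prime.  We call
a field \emph{$\ell$-closed} if every projective scheme $Z$ over it with
$\chi(Z, \sO_Z)$ prime to~$\ell$ has a rational point.  A valuation ring,
possibly a field, is \emph{$\ell$-closed} if it is henselian, its value
group is divisible, and its fraction field is $\ell$-closed.  Consider
the condition
\begin{itemize}
\item[$(L_\ell)$] Every homomorphism from $k$ to an $\ell$-closed
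valuation ring extends over~$B_0$.
\end{itemize}

\begin{theorem}[Valuative criterion] \label{C}
Suppose that $B_0$ is a finitely presented $k$-algebra.

(a) If $(L_\ell)$ holds for all primes~$\ell$, then $\bK$ satisfies
descent along~$\eta$.

(b) The converse holds if $B_0$ is finite or \'etale over~$k$.  In these
cases $\bK$ satisfies descent if and only if every fiber of
$\Spec B_0 \to \Spec k$ has a zero-cycle of degree one.

(c) The converse also holds if $k$ is finitely generated over a field of
characteristic zero.  If $k$ is finitely generated over a field of
characteristic $p>0$, then descent for $\bK$ implies $(L_\ell)$ for all
$\ell \ne p$.
\end{theorem}

Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:thh}.  The
three parts of Theorem~\ref{C} are Theorems~\ref{K-suff}, \ref{K-finite}
and~\ref{K-field}, and the last section contains examples.  Outside the
finite and \'etale cases, we do not know whether $(L_\ell)$ is necessary
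in mixed characteristic, or for $\ell = p$ in characteristic~$p$.

The closest earlier results give sufficient conditions.  Faithfully flat
descent for $\THH$ and $\TC$ is due to Bhatt, Morrow and Scholze
\cite[\S3]{BMS19} for rings, and to Keenan \cite{Kee20} for connective
commutative ring spectra.  Ramzi \cite[\S7]{Ram23} treats $\THH$ of
descendable extensions under a separability hypothesis.  Clausen, Mathew,
Naumann and Noel \cite{CMNN20} use transfers to obtain descent for
periodically localized $K$-theory.  For $\bK$ itself there is pro-cdh
descent \cite{KST18}, \cite{KST26}.  Land and Tamme \cite{LT19} proved
cdh descent for the fiber of the cyclotomic trace, and
Theorem~\ref{C} depends on their result.  The covers allowed by
Theorem~\ref{C}(a) include all cdh covers.  They also include some maps
with a fiber that has no zero-cycle of degree one.

\section{Cubical descent for $\THH$ and $\TC$} \label{sec:thh}

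\subsection{Amitsur towers}

We work with $\infty$-categories of modules and algebras, and identify
ordinary rings and modules with their Eilenberg--Mac\,Lane spectra.
Smash products are derived, while $\otimes$ denotes the ordinary tensor
product of rings and modules.

Let $P^n \subset P$ consist of the nonempty subsets of $\{1, \dots, n\}$,
and put
$$
\Phi_n F(A) = \hofib\bigl(F(A) \to
  \holim_{T \in P^n} F(A \wedge_R B^{\wedge T})\bigr) \,.
$$
This is the iterated homotopy fiber of an $n$-cube.  We have
$\Phi_0 F(A) = F(A)$, and there are fiber sequences
\begin{equation} \label{tower}
\Phi_{n+1} F(A) \overset{\tau}\longto \Phi_n F(A)
  \longto \Phi_n F(A \wedge_R B) \,.
\end{equation}
Descent at $A$ means that $\holim_n \Phi_n F(A) \simeq *$.  The functors
satisfying descent are therefore closed under homotopy limits and
cofibers.  If $A \to A \wedge_R B$ has an $R$-algebra retraction, then
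the maps $\tau$ are null, so every functor satisfies descent at~$A$.

\subsection{Purity of finite order}

\begin{definition}
Let $C$ be a connective $k$-algebra and let $I_C = \hofib(k \to C)$.
Then $C$ is \emph{pure of order $\le n$} if
$\pi_0(M \wedge_k I_C^{\wedge n}) \to M$ is zero for every discrete
$k$-module~$M$.  Equivalently,
$M \to \pi_0 \holim_{T \in P^n} M \wedge_k C^{\wedge T}$ is always
injective.
\end{definition}

For $C = B_0$ we have $I_C = I$ and recover the notion from the
introduction.  Purity of order $\le n$ is preserved by derived base
change along a map $k \to k'$ of commutative rings, since $k'$-modules
are $k$-modules.

\begin{lemma} \label{purity}
(a) If $C$ is pure of order $\le n$, then $N \wedge_k I_C^{\wedge n} \to
N$ is zero on homotopy groups for every $k$-module spectrum~$N$.

(b) If $C$ is pure of finite order, then so is $C_0 = \pi_0 C$.
\end{lemma}

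\begin{proof}
(a) After suspending, it suffices to treat $\pi_0$.  Embed $\pi_0 N$ in
an injective $k$-module~$M$.  The embedding is induced by a map
$N \to M$, so the claim follows by naturality.

(b) Let $C$ have order $\le n$, let $M$ be discrete, and put
$$
L = \holim_{T \in P^n} \tau_{\le n}(M \wedge_k C^{\wedge T}) \,.
$$
A homotopy limit over $P^n$ lowers connectivity by at most $n-1$.  The
truncation thus does not change $\pi_0$, and $M \to \pi_0 L$ is
injective.  Filter $L$ by the cardinality of~$T$, and then by Postnikov
towers.  This gives $c = n(n+1)$ layers, each of them a shift of a
$C_0$-module~$N$.  For such an $N$ the map $N \to N \wedge_k C_0$ is
split injective, so $N \wedge_k I_{C_0} \to N$ is null.  By induction on
the number of layers, $L \wedge_k I_{C_0}^{\wedge c} \to L$ is null.
Hence $\pi_0(M \wedge_k I_{C_0}^{\wedge c}) \to M \subset \pi_0 L$ is
zero.
\end{proof}

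Recall that $k \to B_0$ is a \emph{$v$-cover} if every map from $k$ to a
valuation ring extends over $B_0$ after a faithfully flat extension of
valuation rings.  For maps of finite type over a noetherian ring, the
$v$-covers are the $h$-covers, and the condition can be tested on
discrete valuation rings \cite[Thm.~2.8]{Ryd10}.

\begin{proposition} \label{examples}
(a) A surjection $k \to k/\mathfrak a$ is pure of order $\le n$ if and
only if $\mathfrak a^n = 0$.

(b) A finitely presented $v$-cover $k \to B_0$ is pure of finite order.

(c) If $k$ is noetherian, and $B_0$ is finitely generated and pure of
finite order over~$k$, then $k \to B_0$ is a $v$-cover.
\end{proposition}

\begin{proof}
(a) Here $I \simeq \mathfrak a$, and the image of
$\pi_0(M \wedge_k I^{\wedge n}) \to M$ is $\mathfrak a^n M$.

(b) By \cite[Thm.~6.4]{Ryd10}, the map is the base change of an $h$-cover
$k' \to B'$ of finitely generated rings.  By \cite[Prop.~11.25]{BS17},
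such a cover is descendable, meaning that $I_{B'}^{\wedge n} \to k'$ is
null for some~$n$.  So $k \wedge_{k'} B'$ is pure of order $\le n$, and
Lemma~\ref{purity}(b) applies.

(c) Suppose not.  By base change and Lemma~\ref{purity}(b), we may assume
that $k$ is a discrete valuation ring whose uniformizer $t$ is invertible
in $B_0/\mathfrak t$, where $\mathfrak t$ is the ideal of $t$-power
torsion.  For $M = k[1/t]/k$ we get $M \wedge_k B_0 \simeq \Sigma
\mathfrak t$, which is killed by a power of~$t$.  Then so is
$\pi_0 \holim_{P^n} M \wedge_k B_0^{\wedge T}$, for each~$n$, and $M$
cannot embed in it.
\end{proof}

\subsection{Purity implies descent}

As in \cite{BMS19}, we use Postnikov towers to reduce to modules
over~$k$.  Let $\bT$ be the circle group.

\begin{theorem} \label{THH-suff}
Suppose that $k \to B_0$ is pure of finite order.  Then $\THH$,
$\THH(-)_{hG}$, $\THH(-)^{hG}$ and $\THH(-)^{tG}$ satisfy descent
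along~$\eta$, for all closed subgroups $G \subseteq \bT$.  So do
$\THH(-)^{C_{p^m}}$, $\mathit{TR}(-;p)$, $\mathit{TF}(-;p)$, $\TC(-;p)$
and~$\TC$.
\end{theorem}

\begin{proof}
Let $S = \THH(R)$ and $J = \hofib(S \to \THH(B))$.  We work with
$S$-modules in spectra with $\bT$-action.  Since $\THH$ is symmetric
monoidal and preserves geometric realizations,
$$
\Phi_n \THH(A) \simeq \THH(A) \wedge_S J^{\wedge n} \,,
$$
with tower maps induced by $J \to S$.  We claim that
\begin{equation} \label{vanish}
\holim_n \, (M \wedge_S J^{\wedge n})_{hG} \simeq *
\end{equation}
for every connective $S$-module $M$ with $\bT$-action.

As $B_0$ is commutative, the zeroth Postnikov section of
$S \to \THH(B)$ is $k \to B_0$, with trivial action.  This gives an
equivariant map $k \wedge_S J \to I$ over~$k$, where $\bT$ acts trivially
on~$I$.  Let $B_0$ have order $\le d$, and let $N$ be any $k$-module
spectrum with $\bT$-action.  Then $(N \wedge_S J^{\wedge d})_{hG} \to
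N_{hG}$ factors through
$$
(N \wedge_k I^{\wedge d})_{hG} \simeq N_{hG} \wedge_k I^{\wedge d}
  \longto N_{hG} \,,
$$
so it is zero on homotopy groups by Lemma~\ref{purity}(a).  The same
applies with $N \wedge_S J^{\wedge n}$ in place of~$N$.  Thus all
$d$-fold composites in the tower $(N \wedge_S J^{\wedge n})_{hG}$ vanish
on homotopy groups, and \eqref{vanish} holds for~$N$.

The Postnikov layers of $M$ are $k$-modules, so \eqref{vanish} holds for
each $\tau_{\le r} M$.  For fixed~$n$ the module $J^{\wedge n}$ is
bounded below, whence
$$
(M \wedge_S J^{\wedge n})_{hG} \simeq
  \holim_r \, (\tau_{\le r} M \wedge_S J^{\wedge n})_{hG} \,.
$$
Interchanging the two limits proves the claim.

This gives descent for $\THH(-)_{hG}$, and in particular for $\THH$.
The remaining functors are built from these by homotopy limits and
cofiber sequences.  For Tate constructions use the norm sequence, and for
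fixed points use the norm--restriction sequences.  For integral $\TC$ use
its defining pullback \cite[Def.~6.4.3.1]{DGM13}.
\end{proof}

\subsection{Descent implies purity}

\begin{theorem} \label{nec}
Let $F$ be a functor with natural maps $K \to F \to \THH$ whose composite
is the Dennis trace.  If $F$ satisfies descent along $\eta$ at all
trivial square-zero extensions $k \oplus M$, with $M$ discrete, then
$k \to B_0$ is pure of finite order.
\end{theorem}

\begin{proof}
Let $C = k \wedge_R B$.  By Lemma~\ref{purity}(b) it is enough to prove
that $C$ is pure of finite order.

For $A = k \oplus M$, the cube is $X(T) = A \wedge_k C^{\wedge T}$.  The
fiber of $GL_1 X(T) \to GL_1(C^{\wedge T})$ is the space
$\Omega^\infty(M \wedge_k C^{\wedge T})$, embedded by $y \mapsto 1+y$.
We obtain maps of pointed spaces
$$
\Omega^\infty(M \wedge_k C^{\wedge T}) \longto GL_1 X(T) \longto
  \Omega^{\infty+1} K(X(T)) \longto \Omega^{\infty+1} F(X(T)) \,,
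$$
natural in $T$ and~$M$.  Passing to iterated homotopy fibers gives maps
of pointed sets
$$
\lambda_n \colon \pi_0(M \wedge_k I_C^{\wedge n}) \longto
  G_n(M) := \pi_1 \Phi_n F(k \oplus M) \,,
$$
natural in $M$ and compatible with the tower maps.  There is also a
natural homomorphism
$$
\rho \colon G_0(M) \longto \pi_1 \THH(A) \longto \Omega^1_{A/k}
  \longto \Omega^1_{A/k} \otimes_A k = M \,.
$$
The Dennis trace takes a unit $u$ to $u^{-1} du$, so
$\rho \lambda_0(y) = y$.

Suppose that $C$ is not pure of finite order.  For each $n \ge 0$ choose
a module $M_n$ and a class $x_n \in \pi_0(M_n \wedge_k I_C^{\wedge n})$
with nonzero image $y_n \in M_n$.  Put $M = \bigoplus_n M_n$ and
$g_n = \lambda_n(x_n) \in G_n(M)$.  By descent and the Milnor sequence,
$\lim$ and $\lim^1$ vanish on the towers $G_*(M)$ and $G_*(M_i)$.  Hence
there are $z_n \in G_n(M)$ with
$$
z_n - \tau z_{n+1} = g_n \qquad \text{for all $n \ge 0$.}
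$$
The projection $M \to M_i$ sends $g_n$ to zero for $n \ne i$.  The
projected equations have a unique solution in $G_*(M_i)$, given by
$\tau^{i-n} \lambda_i(x_i)$ for $n \le i$ and by $0$ for $n > i$.  So
$z_0$ projects to $\lambda_0(y_i)$, and the $i$-th component of
$\rho(z_0)$ is $y_i \ne 0$.  This holds for all~$i$, which is impossible
for an element of $\bigoplus_i M_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Combine Theorems~\ref{THH-suff} and~\ref{nec} with
Proposition~\ref{examples}(b) and~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $F = K$ or $\bK$, and put $F^{\inv} = \hofib(F \to \TC)$.  By
Theorems~\ref{THH-suff} and~\ref{nec}, $F$ satisfies descent if and only
if $k \to B_0$ is pure of finite order and $F^{\inv}$ satisfies descent.
The Dundas--Goodwillie--McCarthy theorem \cite[Thm.~7.0.0.2]{DGM13} says
that $F^{\inv}$ inverts every map of connective $\bS$-algebras that is
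surjective on $\pi_0$ with nilpotent kernel.  (For $\bK$, see also
\cite{LT19}.)  In particular there are natural equivalences
\begin{equation} \label{Finv}
F^{\inv}(A \wedge_R B^{\wedge T}) \simeq
  F^{\inv}(\pi_0 A \otimes_k B_0^{\otimes T}) \,.
\end{equation}
Every ordinary $k$-algebra occurs as $\pi_0 A$, so both conditions depend
only on $k \to B_0$.  This proves~(a).

If $B_0 = k/\mathfrak a$ with $\mathfrak a$ nilpotent, then all maps in
the cube \eqref{Finv} are equivalences, so $F^{\inv}$ satisfies descent.
Now (b) follows from Proposition~\ref{examples}(a) and
Theorem~\ref{A}.
\end{proof}

\begin{corollary} \label{basechange}
If $\bK$ satisfies descent along $\eta$, then it satisfies descent along
$k' \to k' \otimes_k B_0$ for every commutative $k$-algebra~$k'$.
\end{corollary}

\begin{proof}
The cube of a $k'$-algebra along $k' \to k' \wedge_R B$ is its cube
along~$\eta$.  Apply Theorem~\ref{B}(a).
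\end{proof}

\section{Covers for algebraic $K$-theory}

\subsection{Null schemes}

In this subsection and the next, $k$ may be any commutative ring.  All
schemes are quasi-compact and quasi-separated.  By a \emph{theory}
over~$k$ we mean a functor $E$, from small idempotent complete stable
$k$-linear $\infty$-categories to spectra, that is built by homotopy
limits and colimits from the functors
$$
\sC \longmapsto \bK^{\inv}(\sC \otimes_k \Perf(A))
$$
with $A$ a connective $k$-algebra.  We evaluate $E$ on algebras and
schemes by way of perfect modules.  A theory over~$k$ restricts to a
theory over any commutative $k$-algebra.  We need three properties, each
of which is preserved by limits and colimits.
\begin{enumerate}
\item $E$ is localizing.  Hence it satisfies additivity, Nisnevich
descent and the projective bundle formula.
\item $E(C) \simeq E(\pi_0 C)$ for connective $k$-algebras~$C$.
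\item $E$ takes finitely presented abstract blow-up squares of
$k$-schemes to homotopy Cartesian squares, and so is a cdh sheaf.  This
is the theorem of Land and Tamme \cite[Thm.~E and App.~B]{LT19}, in its
form with coefficients in a connective algebra.
\end{enumerate}

\begin{definition}
A $k$-scheme $X$ is \emph{null} for $E$ if $E(X') \simeq *$ for every
affine $X$-scheme $X'$.  A commutative $k$-algebra is null if its
spectrum is.
\end{definition}

By Zariski descent, $E$ vanishes on all schemes over a null scheme, and
these are again null.

\begin{lemma} \label{null}
Let $E$ be a theory with $\ell$-local values.  A $k$-scheme $X$ is null
in each of the following cases.

(a) $X$ has a cdh cover by null schemes.

(b) There is a flat, projective, finitely presented map
$f \colon Z \to X$ such that $Z$ is null and $\chi(Z_x, \sO_{Z_x})$ is
prime to $\ell$ for all $x \in X$.

(c) $X = \Spec S$, and $Y = \Spec S[w, u^{\pm1}]/(uw^m - a)$ is null for
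some $a \in S$ and $m \ge 1$.
\end{lemma}

\begin{proof}
The hypotheses are stable under base change, so it suffices to show that
$E(X) \simeq *$.  Case~(a) follows from~(3).

(b) By (a), we may assume that $X$ is affine and that $Rf_* \sO_Z$ is a
bounded complex of finite free modules, of Euler characteristic $d$ prime
to~$\ell$.  By the projection formula and additivity, $f_* f^*$ acts on
$E(X)$ as multiplication by~$d$.  This equivalence factors through
$E(Z) \simeq *$.

(c) Setting $w=0$ and $u=1$ shows that $S/a$ is null.  Define
$$
H = \bigl\{ ([x_0:x_1], [y_0:y_1]) \mid y_0 x_0^m = a\, y_1 x_1^m \bigr\}
  \subset \bP^1_X \times_X \bP^1_X \,.
$$
The first projection $H \to \bP^1_X$ is proper and finitely presented,
and it is an isomorphism where $a$ is invertible.  Since $S/a$ is null,
(3) gives $E(\bP^1_X) \simeq E(H)$.

The open sets $H_i = \{y_i \ne 0\}$, for $i = 0,1$, cover~$H$.  The
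coordinate $x_1$ does not vanish on their intersection, which is
identified with $Y$ by $w = x_0/x_1$ and $u = y_0/y_1$.  Hence
$E(H) \simeq E(H_0) \times E(H_1)$.  Now $H_0 \to X$ has the section
$([0:1],[1:0])$, and $H_1 \to X$ has the section $([1:0],[0:1])$.  It
follows that restriction to the two sections $[0:1]$ and $[1:0]$ of
$\bP^1_X$ is a surjection
$$
\pi_* E(\bP^1_X) \longto \pi_* E(X) \times \pi_* E(X) \,.
$$
By the projective bundle formula the two restrictions agree, because
$\sO(1)$ is trivial along both sections.  So the image lies in the
diagonal, and $\pi_* E(X) = 0$.
\end{proof}

Part (b) extends the familiar transfer argument for finite flat maps, as
used in Kelly's $\ell$dh topology \cite{Kel17}.  Part (c) is reminiscent
of the computation of the motives of rigid annuli in \cite{Ayo15}.

\subsection{Valuation rings}

We follow the usual construction of points in a coherent topos.

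\begin{proposition} \label{points}
Let $E$ be an $\ell$-local theory over~$k$, and suppose that $k$ is not
null.  Then there is a homomorphism from $k$ to an $\ell$-closed
valuation ring that does not factor through any null finitely presented
$k$-algebra.
\end{proposition}

\begin{proof}
Call a commutative $k$-algebra \emph{live} if it receives no map from a
null finitely presented $k$-algebra.  Then $k$ is live, the zero ring is
not, and filtered colimits of live algebras are live.  A \emph{test
cover} is a finite family $\{Q \to Q_i\}$ of maps of finitely generated
commutative rings, of one of these kinds:
\begin{itemize}
\item a cdh cover;
\item the family given by an affine open cover of a flat projective
$Q$-scheme whose fibers have Euler characteristic prime to~$\ell$;
\item the map $\bZ[a] \to \bZ[w, u^{\pm1}]$ with $a \mapsto uw^m$.
\end{itemize}

Let $C$ be live and let $Q \to C$ be given.  We claim that some
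$C \otimes_Q Q_i$ is live.  Write $C$ as a filtered colimit of finitely
presented $k \otimes Q$-algebras~$C_\alpha$.  If the claim fails, then
for large $\alpha$ every $C_\alpha \otimes_Q Q_i$ receives a map from a
null algebra, and so is null.  By Lemma~\ref{null}, $C_\alpha$ is null.
This contradicts the assumption that $C$ is live.

Starting with $C = k$, apply the claim transfinitely to all test covers
and all maps $Q \to C$.  Repeat this process countably many times.  The
colimit is a live algebra $V$ such that, for each test cover, every map
$Q \to V$ extends over some~$Q_i$.

The covers of the first kind make $V$ local for the cdh topology, that
is, a henselian valuation ring \cite[Thm.~2.6]{GK15}.  Those of the third
kind make its value group divisible.  Finally, let $Z$ be a projective
scheme over the fraction field with $\chi(Z, \sO_Z)$ prime to~$\ell$.  By
properness, the corresponding point of the Hilbert scheme extends to a
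$V$-point, which lies in an affine open subscheme $\Spec Q$.  The
universal family over $Q$ gives a test cover of the second kind.  Hence
$Z$ has a rational point.
\end{proof}

\subsection{The valuative condition implies descent}

We return to $k = \pi_0 R$.

\begin{theorem} \label{K-suff}
If $B_0$ is finitely presented over $k$ and $(L_\ell)$ holds for
all~$\ell$, then $\bK$ satisfies descent along~$\eta$.
\end{theorem}

\begin{proof}
A valuation ring with algebraically closed fraction field is
$\ell$-closed.  Hence $k \to B_0$ is a $v$-cover, and $\TC$ satisfies
descent by Proposition~\ref{examples}(b) and Theorem~\ref{THH-suff}.

It remains to treat $\bK^{\inv}$.  Fix $A$, put $A_0 = \pi_0 A$, and
consider the theory
$$
D(\sC) = \hofib\Bigl( \bK^{\inv}(\sC \otimes_k \Perf(A_0)) \to
  \holim_{T \in P} \bK^{\inv}\bigl(\sC \otimes_k
  \Perf(A_0 \wedge_k B_0^{\wedge T})\bigr) \Bigr) \,.
$$
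By \eqref{Finv}, we must show that $D(k) \simeq *$.  If $C$ is a
commutative $B_0$-algebra, then $C \to C \wedge_k B_0$ has a retraction,
so $D(C) \simeq *$ by \eqref{tower}.  Thus $B_0$ is null for each
localization $D_{(\ell)}$.  By $(L_\ell)$ and Proposition~\ref{points},
$k$ is null for $D_{(\ell)}$.  As this holds for every~$\ell$, we get
$D(k) \simeq *$.
\end{proof}

\section{Obstructions to descent for algebraic $K$-theory}

\subsection{Test algebras}

We detect the failure of descent with an infinite tensor product of
endomorphism rings, similar in shape to the $C^*$-algebras of Villadsen
\cite{Vil98}.  The numerical invariant that it sees is the Euler
characteristic index studied by Esnault, Levine and Wittenberg
\cite{ELW15}.  A \emph{standard chart} of a closed subscheme
$Z \subset \bP^N$ is one of the open sets $Z \cap \{x_i \ne 0\}$.

\begin{proposition} \label{test}
Let $\kappa$ be a field, $\ell$ a prime, and $\sZ$ a set of closed
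subschemes of projective spaces $\bP^N_\kappa$, with $N \ge 1$ varying.
There is an ordinary $\kappa$-algebra $A$ with the following properties,
where tensor products are over~$\kappa$.

(a) If $C$ is a commutative $\kappa$-algebra and $\Spec C$ maps to a
standard chart of some $Z \in \sZ$, then
$\bK(A \otimes C)/\ell \simeq *$.

(b) Let $L$ be an extension field of~$\kappa$.  If $\ell$ divides
$\chi(Z_L, \sF)$ for all $Z \in \sZ$ and all coherent sheaves $\sF$
on~$Z_L$, then $K_0(A \otimes L)/\ell \ne 0$.

(c) If $C$ is a filtered colimit of fields or discrete valuation rings
over~$\kappa$, then $K_{-1}(A \otimes C) = 0$, and
$K_0(A) \to K_0(A \otimes C)$ is onto.
\end{proposition}

\begin{proof}
For $Z \subset \bP^N$ in $\sZ$, let $W_Z = \bP^N \setminus Z$.  By
Jouanolou's lemma \cite{Jou73} there is a torsor $\Spec D_Z \to W_Z$
under a vector bundle, with affine total space.  Let $x_Z \in K_0(D_Z)$
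be the pullback of $(1 - [\sO(-1)])^N$, which is the class of a rational
point of~$\bP^N$.  Write $x_Z = [M] - r$, with $M$ projective and
$r \ge 0$, and put $P_Z = M \oplus D_Z^{(\ell-1)r + \ell}$.  This is a
projective generator, with $[P_Z] = x_Z + \ell(r+1)$.  Define
$$
A = \bigotimes_{(Z,j) \in \sZ \times \bN} \End_{D_Z}(P_Z)
$$
as the colimit of the finite tensor products.  For a finite subset
$\alpha \subset \sZ \times \bN$, let
$D_\alpha = \bigotimes_{(Z,j) \in \alpha} D_Z$.  By Morita invariance,
\begin{equation} \label{colim}
\pi_* \bK(A \otimes C) \cong \colim_\alpha \pi_* \bK(D_\alpha \otimes C) \,.
\end{equation}
The transition map that adjoins $(Z,j)$ is pullback followed by
multiplication by $[P_Z]$.

(a) Let the given $C$-point of $Z$ be $[a_0 : \dots : a_N]$, with
$a_i = 1$.  The $N$ linear forms $x_j - a_j x_i$, for $j \ne i$, have no
common zero on $W_Z \times \Spec C$.  Their Koszul complex is exact
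there, so $x_Z$ maps to zero in $K_0(D_Z \otimes C)$.  Each transition
map that adjoins a pair $(Z,j)$ is therefore $\ell(r+1)$ times the
pullback.  There are infinitely many such pairs, so $\ell$ acts
bijectively on the colimit~\eqref{colim}.

(b) Let $\bP_\alpha$ be the product of the projective spaces indexed
by~$\alpha$, formed over~$L$.  By homotopy invariance and localization
for regular schemes, $K_0(D_\alpha \otimes L)$ is a quotient of
$K_0(\bP_\alpha)$.  The kernel is generated by the classes of coherent
sheaves on the preimages of the various $Z_L$ under the projections.
Pushing such a sheaf forward to $Z_L$ shows that its Euler characteristic
is divisible by~$\ell$.  Hence $\chi$ induces a homomorphism
$K_0(D_\alpha \otimes L) \to \bZ/\ell$.  These homomorphisms are
compatible with the transition maps, because $[P_Z] \equiv x_Z$
modulo~$\ell$ and a rational point has Euler characteristic~$1$.  For
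$\alpha = \varnothing$ the homomorphism is onto, so it is onto in the
colimit.

(c) We may assume that $C$ is a field or a discrete valuation ring.  Then
$D_\alpha \otimes C$ is regular noetherian, so its $K_{-1}$ vanishes.  As
in (b), its $K_0$ is a quotient of $K_0$ of a product of projective
spaces over~$C$.  The latter group is generated by line bundles defined
over~$\kappa$.  Now use \eqref{colim}.
\end{proof}

\subsection{Finite and \'etale maps}

An $\ell$-closed field has no proper finite extension of degree prime
to~$\ell$, as one sees by taking $Z$ to be the spectrum of the extension.
Hence a scheme of finite type over such a field has a rational point as
soon as it has a zero-cycle of degree one.

\begin{theorem} \label{K-finite}
Let $B_0$ be finitely presented over $k$, and either finite or \'etale.
The following are equivalent.

(i) Every fiber of $\Spec B_0 \to \Spec k$ has a zero-cycle of degree
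one.

(ii) $(L_\ell)$ holds for all~$\ell$.

(iii) $\bK$ satisfies descent along~$\eta$.
\end{theorem}

\begin{proof}
Assume (i), and let $k \to V$ be a map to an $\ell$-closed valuation ring
with fraction field~$L$.  In the finite case, $B_0 \otimes_k L$ has an
$L$-point, and this is a $V$-point since $V$ is integrally closed.  In
the \'etale case, the special fiber of $B_0 \otimes_k V$ has a point of
degree prime to~$\ell$.  By Hensel's lemma it lifts to a point with
values in a local finite \'etale $V$-algebra of the same degree.  That
algebra is $V$, since $L$ is $\ell$-closed.  So (ii) holds, and (ii)
implies (iii) by Theorem~\ref{K-suff}.

Suppose that (i) fails over a residue field $\kappa$ of~$k$, and let
$C = \kappa \otimes_k B_0$.  Some prime $\ell$ divides the degrees of all
points of the finite scheme $Z = \Spec C$.  It therefore divides the
Euler characteristic of every coherent sheaf on~$Z$.  Embed $Z$ in
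$\mathbb A^N \subset \bP^N$, and let $A$ be the test algebra for
$\sZ = \{Z\}$.  By Proposition~\ref{test}, $\bK/\ell$ vanishes on
$A \otimes C^{\otimes T}$ for all $T \ne \varnothing$, but not on~$A$.
So descent fails along $\kappa \to C$, and (iii) fails by
Corollary~\ref{basechange}.
\end{proof}

\subsection{Algebras over a field}

We use the following results.  The first two concern Kuhlmann's tame
valued fields \cite[Thms.~1.4, 3.2 and~7.1]{Kuh16}.  A henselian field is
tame if its finite extensions all have degree prime to the residue
characteristic exponent.  It is also tame if it has divisible value
group, perfect residue field and no proper immediate algebraic extension.

\begin{itemize}
\item[(K1)] Suppose that two tame fields have nontrivial divisible value
groups, and share a trivially valued subfield $\kappa$ that maps onto
both residue fields.  Then they are elementarily equivalent as valued
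fields, with parameters in~$\kappa$.
\item[(K2)] A tame field is existentially closed in a valued extension
field, provided that the same holds for the value groups and for the
residue fields.
\item[(G)] Let $U$ be an integral projective scheme over a field
$\kappa$, and let $\ell \ne \operatorname{char} \kappa$.  There is a
generically finite surjection $Z \to U$ of degree prime to~$\ell$, with
$Z$ integral, smooth and projective over a finite extension of $\kappa$
of degree prime to~$\ell$.  This is Gabber's theorem
\cite[Thm.~2.1]{IT14}.
\item[(M)] If a smooth scheme of finite type over a field has a rational
point, then each dense open subscheme has a zero-cycle of degree one
\cite[Prop.~6.8]{GLL13}.
\end{itemize}

The Grothendieck group of coherent sheaves is generated by the structure
sheaves of closed subschemes.  So, on a projective scheme without
rational points over an $\ell$-closed field, every coherent sheaf has
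Euler characteristic divisible by~$\ell$.

\begin{lemma} \label{coeff}
Let $V$ be an $\ell$-closed valuation ring containing a field $k_0$ of
characteristic different from~$\ell$.  Then its fraction field $L$ is
tame.  Moreover, $k_0$ lies in an $\ell$-closed subfield
$\kappa \subset V$ that maps onto the residue field.
\end{lemma}

\begin{proof}
The field $L$ has no proper extension of degree prime to~$\ell$.  It is
thus perfect, with pro-$\ell$ absolute Galois group, and hence tame.  Let
$\kappa$ be a maximal subfield of $V$ containing~$k_0$.  By maximality,
the residue field is algebraic over~$\kappa$, and $\kappa$ is
algebraically closed in~$L$.  So $\kappa$ is perfect, and by Hensel's
lemma it maps onto the residue field.  A projective $\kappa$-scheme with
Euler characteristic prime to $\ell$ has an $L$-point, hence a $V$-point,
hence a $\kappa$-point.
\end{proof}

\begin{theorem} \label{K-field}
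Let $k$ be finitely generated over a field~$k_0$, let $B_0$ be finitely
generated over~$k$, and let $\ell \ne \operatorname{char} k_0$.  If $\bK$
satisfies descent along~$\eta$, then $(L_\ell)$ holds.
\end{theorem}

\begin{proof}
Suppose that some map $k \to V$, with $V$ an $\ell$-closed valuation
ring, does not extend over~$B_0$.  Choose $k_0 \subseteq \kappa \subseteq
V$ as in Lemma~\ref{coeff}.

\emph{Step 1: Reduction to rank one.}
Let $\Omega$ be maximal among the algebraic extensions of $\kappa((t))$
with residue field~$\kappa$.  By maximality it has value group $\bQ$ and
no proper immediate algebraic extension, so it is tame.  Its valuation
ring $O$ is a filtered union of discrete valuation rings with residue
field~$\kappa$.

There is a $k_0$-algebra map $k \to O$ that does not extend over~$B_0$.
Indeed, if $V$ is a field then $V = \kappa$, and we take
$k \to \kappa \subset O$.  Otherwise we use (K1), since the existence of
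such a map is a first-order sentence with parameters in~$k_0$.  Put
$B_O = O \otimes_k B_0$.  Then $B_O$ has no $O$-point, and $\bK$
satisfies descent along $O \to B_O$ by Corollary~\ref{basechange}.

\emph{Step 2: A theory over $O$.}
Let $\sZ$ consist of all closed subschemes of projective spaces
over~$\kappa$ that have no rational point, and let $A$ be its test
algebra.  For a connective $O$-algebra $C$ put
\begin{align*}
E(C) &= \bK(A \wedge_\kappa C)/\ell \,, \\
E'(C) &= \hofib\bigl( E(C) \to
  E(C \wedge_O \Omega) \times E(C \wedge_O O/t) \bigr) \,.
\end{align*}
Since $\ell$ is invertible in $O$, the functor $\TC/\ell$ vanishes on
these algebras.  Hence $E$ and $E'$ are the restrictions of $\ell$-local
theories over~$O$.  Both satisfy descent along $O \to B_O$.  We will show
that $E'(O) \not\simeq *$ and that $B_O$ is null for~$E'$.  By
property~(2), the second assertion gives $E'(B_O^{\wedge T}) \simeq *$
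for all $T \ne \varnothing$.  Together they contradict descent at~$O$.

\emph{Step 3: $E'(O)$ is not contractible.}
Let $Z \in \sZ$.  A coherent sheaf on $Z_\Omega$ is defined over a finite
extension of $\kappa((t))$, and it extends to a flat coherent sheaf over
the valuation ring of that extension.  Its Euler characteristic equals
that of the special fiber, which is divisible by~$\ell$.  So
$\pi_0 E(\Omega) \ne 0$ by Proposition~\ref{test}(b).

By Proposition~\ref{test}(c), the map $K_0(A)/\ell \to \pi_0 E(O)$ is
onto.  Its composite with the map induced by $O \to O/t \to \kappa$ is
the identity of $K_0(A)/\ell$.  Hence $\pi_0 E(O) \to \pi_0 E(O/t)$ is
injective.  It follows that
$$
\pi_0 E(O) \longto \pi_0 E(\Omega) \times \pi_0 E(O/t)
$$
misses the elements $(\xi, 0)$ with $\xi \ne 0$.  Thus
$E'(O) \not\simeq *$.

\emph{Step 4: $B_O$ is null for $E'$.}
Suppose not.  By Proposition~\ref{points} there is a map $B_O \to V'$ to
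an $\ell$-closed valuation ring that factors through no null finitely
presented $B_O$-algebra.  By the definition of $E'$ and property~(2),
both $B_O[1/t]$ and $B_O/t$ are null.  So $t$ is a nonzero nonunit
of~$V'$.  As $O$ has rank one, $O \to V'$ is a local injection.  Choose a
field $\kappa \subseteq \kappa' \subset V'$ as in Lemma~\ref{coeff}.

The algebra $B_O$ has a $V'$-point but no $O$-point.  Therefore $\Omega$
is not existentially closed in the valued fraction field of~$V'$.  The
group $\bQ$ is existentially closed in every ordered abelian group
containing it.  By (K2), $\kappa$ is not existentially closed
in~$\kappa'$.  That is, there is a finitely generated $\kappa$-subalgebra
of $\kappa'$ whose spectrum $U$ has no rational point.

Apply (G) to a projective closure of~$U$.  As $\kappa$ is $\ell$-closed,
the resulting $Z$ is smooth over $\kappa$ itself.  If $Z$ had a rational
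point, then by (M) so would the preimage of~$U$, and hence so would~$U$.
Thus $Z$, with any projective embedding, belongs to~$\sZ$.  On the other
hand, $\kappa(U) \subseteq \kappa'$, and $\kappa(Z)$ has degree prime to
$\ell$ over $\kappa(U)$.  Since $\kappa'$ is $\ell$-closed, $Z$ has a
$\kappa'$-point.  This point lies in a standard chart $\Spec C$, so
$B_O \to V'$ factors through $B_O \otimes_\kappa C$.  That algebra is
finitely presented over $B_O$, and it is null for $E'$ by
Proposition~\ref{test}(a).  This is a contradiction.
\end{proof}

Over a field of characteristic zero the criterion becomes numerical.

\begin{corollary} \label{index}
Let $k$ be a field of characteristic zero, and let $B_0$ be finitely
generated over~$k$.  Let $e$ be the greatest common divisor of the
integers $\chi(Z, \sF)$, where $Z$ runs over the connected smooth
projective $k$-varieties admitting a $k$-algebra map $B_0 \to k(Z)$, and
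$\sF$ runs over the coherent sheaves on~$Z$.  Then $\bK$ satisfies
descent along $\eta$ if and only if $e = 1$.
\end{corollary}

\begin{proof}
Let $e=1$, and let $V \supseteq k$ be an $\ell$-closed valuation ring,
with $\kappa$ as in Lemma~\ref{coeff}.  Choose $Z$ and $\sF$ with
$\chi(Z, \sF)$ prime to~$\ell$.  Then $Z$ has a $\kappa$-point.  By (M),
so does a dense open subscheme that maps to $\Spec B_0$.  Thus $(L_\ell)$
holds, and Theorem~\ref{K-suff} applies.

If instead a prime $\ell$ divides $e$, let $A$ be the test algebra for
the set of all these~$Z$, and let $E = \bK(A \wedge_k -)/\ell$.  Consider
a map from $B_0$ to a valuation ring~$V$, with kernel~$\mathfrak p$.  A
smooth projective model $Z$ of the fraction field of $B_0/\mathfrak p$
has a $V$-point, by properness.  So $B_0 \to V$ factors through
$B_0 \otimes_k C$ for a standard chart $\Spec C$ of~$Z$, and this algebra
is null.  By Proposition~\ref{points}, $B_0$ is null.  But
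$E(k) \not\simeq *$ by Proposition~\ref{test}(b), so descent fails.
\end{proof}

\section{Applications}

\subsection{Descent along $\bZ/p^m \to \bF_p$}

By Theorem~\ref{B}(b), for every connective $\bZ/p^m$-algebra $A$ and
$F = K$, $\THH$ or $\TC$ there is an equivalence
$$
F(A) \simeq \holim_{[q] \in \Delta}
  F\bigl(A \wedge_{\bZ/p^m} \bF_p^{\wedge (q+1)}\bigr) \,.
$$
The smash powers are formed over $\bZ/p^m$, and every term on the right
is the value of $F$ on an $\bF_p$-algebra.

\subsection{Descent along $\bS_p \to e_n$}

Let $e_n$ be the connective cover of a Lubin--Tate spectrum of height~$n$
with residue field~$\bF_q$, viewed as an algebra over the $p$-complete
sphere.  Its coefficient ring in degree zero,
$W(\bF_q)[[u_1, \dots, u_{n-1}]]$, is faithfully flat over $\bZ_p$.
Hence $\THH$ and $\TC$ satisfy descent along $\bS_p \to e_n$, although
this map is not flat.

The functor $\bK$ satisfies descent along this map if and only if $q=p$.
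Indeed, for $q = p$ the map on $\pi_0$ has a ring retraction, and
Theorem~\ref{B}(a) applies.  For $q \ne p$, base change to $\bF_p$ by
Corollary~\ref{basechange}.  Then use Proposition~\ref{test} with
$Z = \Spec \bF_q$ and a prime $\ell$ dividing $[\bF_q : \bF_p]$.

\subsection{Rings of integers}

Let $R = \bS$, and let $\pi_0 B$ be the ring of integers in a number
field~$L$.  Then $\THH$ and $\TC$ satisfy descent along $\bS \to B$.  By
Theorem~\ref{K-finite}, $\bK$ does so if and only if $L = \bQ$.

\subsection{Covers that are not cdh covers}

Corollary~\ref{index} gives descent for $\bK$ along
$\bQ \to \bQ[x,y]/(x^2+y^2+1)$, since the projective conic has
$\chi(\sO) = 1$.  All closed points of this curve have even degree.

Theorem~\ref{K-suff} gives descent for $\bK$ along
$\bZ[a] \to \bZ[w, u^{\pm1}]$, with $a \mapsto uw^m$.  For $m \ge 2$ this
map has no section over $\bQ[[a]]$.  In contrast, descent fails along the
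finite map $\bZ[a] \to \bZ[w]$ with $a \mapsto w^m$, by
Theorem~\ref{K-finite}.

\subsection{A noncommutative example}

Theorem~\ref{A} is false without the assumption that $B_0$ is
commutative.  The unit of $B = M_p(\bF_p)$ over $R = \bF_p$ is pure.
However, the $\THH(R)$-module map $\THH(R) \to \THH(B)$ is null, because
the identity matrix has trace zero.  The tower $\Phi_n \THH(\bF_p)$ then
consists of split surjections, and its homotopy limit is not
contractible.

\begin{thebibliography}{CMNN20}

\bibitem[Ayo15]{Ayo15}
J.~Ayoub, \emph{Motifs des vari\'et\'es analytiques rigides},
M\'em. Soc. Math. Fr. \textbf{140--141} (2015).

\bibitem[BMS19]{BMS19}
B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology
and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129}
(2019), 199--310.

\bibitem[BS17]{BS17}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine
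Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[CMNN20]{CMNN20}
D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent in algebraic
$K$-theory and a conjecture of Ausoni--Rognes}, J. Eur. Math. Soc.
\textbf{22} (2020), 1149--1200.

\bibitem[DGM13]{DGM13}
B.~I. Dundas, T.~G. Goodwillie and R.~McCarthy, \emph{The local structure
of algebraic $K$-theory}, Springer, 2013.

\bibitem[DR18]{DR18}
B.~I. Dundas and J.~Rognes, \emph{Cubical and cosimplicial descent},
J. Lond. Math. Soc. (2) \textbf{98} (2018), 439--460.

\bibitem[ELW15]{ELW15}
H.~Esnault, M.~Levine and O.~Wittenberg, \emph{Index of varieties over
Henselian fields and Euler characteristic of coherent sheaves},
J. Algebraic Geom. \textbf{24} (2015), 693--718.

\bibitem[GK15]{GK15}
O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry},
J. Pure Appl. Algebra \textbf{219} (2015), 4667--4680.

\bibitem[GLL13]{GLL13}
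O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{The index of an algebraic
variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem[IT14]{IT14}
L.~Illusie and M.~Temkin, \emph{Expos\'e X. Gabber's modification theorem
(log smooth case)}, Ast\'erisque \textbf{363--364} (2014).

\bibitem[Jou73]{Jou73}
J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341},
Springer, 1973, 293--316.

\bibitem[Kee20]{Kee20}
L.~Keenan, \emph{The May filtration on THH and faithfully flat descent},
arXiv:2004.12600.

\bibitem[Kel17]{Kel17}
S.~Kelly, \emph{Voevodsky motives and $\ell$dh-descent},
Ast\'erisque \textbf{391} (2017).

\bibitem[KST26]{KST26}
S.~Kelly, S.~Saito and G.~Tamme, \emph{On pro-cdh descent on derived
schemes}, Geom. Topol. \textbf{30} (2026), 337--372.

\bibitem[KST18]{KST18}
M.~Kerz, F.~Strunk and G.~Tamme, \emph{Algebraic $K$-theory and descent
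for blow-ups}, Invent. Math. \textbf{211} (2018), 523--577.

\bibitem[Kuh16]{Kuh16}
F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued
fields}, J. Reine Angew. Math. \textbf{719} (2016), 1--43.

\bibitem[LT19]{LT19}
M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks},
Ann. of Math. (2) \textbf{190} (2019), 877--930.

\bibitem[Ram23]{Ram23}
M.~Ramzi, \emph{Separability in homotopical algebra}, arXiv:2305.17236.

\bibitem[Ryd10]{Ryd10}
D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms},
Bull. Soc. Math. France \textbf{138} (2010), 181--230.

\bibitem[Vil98]{Vil98}
J.~Villadsen, \emph{Simple $C^*$-algebras with perforation},
J. Funct. Anal. \textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
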